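# A short proof of the exact asymptotics at an isolated singularity of the fractional Lane–Emden equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\sigma<1$ and $\frac n{n-2\sigma}<p<\frac{n+2\sigma}{n-2\sigma}$. Yang and Zou proved that a nonnegative solution of $(-\Delta)^\sigma u=u^p$ in a punctured ball either has a removable singularity or is asymptotic to the explicit homogeneous solution. We give a short, self-contained proof, including the a priori bound and the removability. It uses no extension, Liouville theorem, Harnack inequality or Moser iteration. A self-improving inequality between inverse points reduces the problem to a convolution equation on the line, and Plancherel's theorem gives convergence.

## 1. Introduction

Let $n\ge2$ and $0<\sigma<1$. We consider
$$(-\Delta)^\sigma u=u^p\quad\text{in }B_1\setminus\{0\}\subset\mathbb R^n. \tag{1.1}$$
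A *nonnegative solution* is a function $u\ge0$ on $\mathbb R^n$, with $\int u\,(1+|x|)^{-n-2\sigma}dx<\infty$ and $u\in C^1(B_1\setminus\{0\})$, that satisfies (1.1) in the sense of distributions. This includes all classical solutions. The singularity is *removable* if $u$ extends continuously to $0$. Put
$$\beta=\frac{2\sigma}{p-1},\qquad 
\Lambda(z)=2^{2\sigma}\frac{\Gamma(\frac{n+2\sigma+2z}4)\,\Gamma(\frac{n+2\sigma-2z}4)}{\Gamma(\frac{n-2\sigma+2z}4)\,\Gamma(\frac{n-2\sigma-2z}4)},\qquad 
A=\Lambda\Big(\frac{n-2\sigma}2-\beta\Big)^{\frac1{p-1}}.$$

**Theorem** (Yang–Zou [YZ1]). *Let $\frac n{n-2\sigma}<p<\frac{n+2\sigma}{n-2\sigma}$, and let $u$ be a nonnegative solution of (1.1). Then either the singularity is removable, or*
$$\lim_{x\to0}|x|^\beta u(x)=A.$$

The argument of [YZ1] also applies to traces of local solutions of the extension problem. So does ours, as the appendix shows. The appendix is not needed for the theorem as stated.

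### Previous work

The case $\sigma=1$ is due to Gidas–Spruck [GS], with a second proof by Caffarelli–Gidas–Spruck [CGS]. The critical fractional equation was studied by Caffarelli–Jin–Sire–Xiong [CJSX].

Yang and Zou's proof occupies two papers. The first [YZ2] proves the dichotomy "removable or $u\asymp|x|^{-\beta}$", and [YZ1] deduces the limit from it. Both work with the Caffarelli–Silvestre extension, as do the later papers [YZ3, CV]. Chen and Zhou [CZ] avoid the extension, but still use blow-up, a Liouville theorem and a Harnack inequality. They obtain two-sided bounds and $\liminf|x|^\beta u\le A\le\limsup|x|^\beta u$, but not the limit. I know of no earlier proof of the limit simpler than Yang and Zou's.

Asymptotic radial symmetry is also known. See Li–Bao [LB] and, for local integral equations, Jin–Xiong [JX] and Yimei Li [LiY], where it is proved after a separate upper bound.

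### What is new

The contribution is the proof. It compares with the earlier one as follows.

| Task | In [YZ2, YZ1] | Here |
|---|---|---|
| Setting | Degenerate elliptic extension | Riesz potential |
| Symmetry | Moving spheres for global singular solutions, with narrow-domain estimates | Moving spheres for $u$ itself, with pointwise inequalities only |
| Upper bound | Blow-up and a Liouville theorem | One line from the symmetry inequality |
| Lower bound and limit | Harnack inequality, monotonicity formula, a Bôcher theorem, two more blow-ups | One Plancherel identity on $\mathbb R$ |
| Removability | Serrin–Moser iteration | A geometric series |

There are two main observations.

1. After a tail is attached to the density $u^p$, the moving-spheres inequality for the density *improves its own exponent*. The spheres can therefore be moved with no a priori bound (Section 3).
2. The Fourier transform of the radial kernel has an imaginary part of strict sign on $(0,\infty)$. This forces $|x|^\beta u$ to converge, so no separate lower bound is needed (Section 4).

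Several ideas are borrowed. The plan "symmetry first, then one variable" is that of [CGS]. Moving spheres come from Li–Zhu [LZ], and their integral form from Y. Y. Li [Li], following Chen–Li–Ou [CLO]. The local integral equation with a positive remainder is the setting of [JX]. Radial convolution equations and their symbols appear in [ACD, JX]. The use of a sign condition on a Fourier transform is modelled on the frequency-domain method for Volterra equations [NS].

### Notation and classical facts

Write $m=n-2\sigma$ and $N=n+2\sigma$. Then $\beta p=\beta+2\sigma$, and the hypothesis on $p$ reads
$$n<mp<N,\qquad\text{equivalently}\qquad m/2<\beta<m.$$
Constants $c,C>0$ may depend on $u$.

Let $K(x)=\frac{\Gamma(m/2)}{4^\sigma\pi^{n/2}\Gamma(\sigma)}|x|^{-m}$ be the fundamental solution of $(-\Delta)^\sigma$. We use M. Riesz's composition formula [La, Ch. I, §1]:
$$K*|x|^{-\theta-2\sigma}=\frac{|x|^{-\theta}}{\Lambda(m/2-\theta)},\qquad 0<\operatorname{Re}\theta<m. \tag{1.2}$$
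It is usually stated for real $\theta$, and both sides are holomorphic in the strip.

## 2. The integral equation

This step is standard in substance, and we include a proof. We may assume $u\not\equiv0$.

**Lemma 1.** *There is $R\in(0,1/4)$ such that $u\in L^p(B_R)$ and*
$$u=K*(u^p1_{B_R})+h\quad\text{in }B_R\setminus\{0\},\qquad h\in C^1(B_R),\quad \inf_{B_R}h>0. \tag{2.1}$$

*Proof.* We first extend the equation across the origin. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $\eta_\varepsilon=\eta(\cdot/\varepsilon)$ for $\varepsilon<1/2$, and $p'=p/(p-1)$. For any smooth $\varphi$, scaling gives
$$|(-\Delta)^\sigma(\varphi\eta_\varepsilon)|\le \frac{C\varepsilon^n}{(\varepsilon+|x|)^{N}},\qquad
\|(-\Delta)^\sigma(\varphi\eta_\varepsilon)\|_{p'}\le C\varepsilon^{m-n/p}\to0. \tag{2.2}$$
Let $\psi=\eta-\eta_\varepsilon$ and fix an integer $j\ge p'$. Convexity in the singular integral gives $(-\Delta)^\sigma\psi^j\le j\psi^{j-1}(-\Delta)^\sigma\psi$ (the Córdoba–Córdoba inequality). Hence
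$$\int u^p\psi^j\le j\Big(\int u^p\psi^j\Big)^{1/p}\|(-\Delta)^\sigma\psi\|_{p'}.$$
The last factor is bounded as $\varepsilon\to0$, so $u\in L^p(B_{1/2})$. Now test (1.1) with $\varphi(1-\eta_\varepsilon)$, where $\varphi\in C_c^\infty(B_1)$. By (2.2), the equation holds in $\mathcal D'(B_1)$.

Next we truncate $K$, in the manner of Silvestre [S]. Take a smooth concave $\Phi$ on $[0,\infty)$ with $\Phi(s)=s$ for $s\le K(e_1/2)$ and $\Phi$ constant for large $s$. Put
$$S=\Phi(K),\qquad G=K-S,\qquad P=(-\Delta)^\sigma S.$$
Then $S$ and $P$ are smooth and bounded, $G\ge0$ is supported in $\overline B_{1/2}$, and $(-\Delta)^\sigma G=\delta_0-P$. In particular $|P|+|\nabla P|\le C(1+|x|)^{-N}$. Since $\Phi$ is concave and not affine, $P>\Phi'(K)(-\Delta)^\sigma K=0$ away from $0$.

Testing the equation with $G*\varphi$, where $\varphi\in C_c^\infty(B_{1/2})$, gives
$$u=G*u^p+g\quad\text{in }B_{1/2}\setminus\{0\},\qquad 0<g\in C^1(B_{1/2}), \tag{2.3}$$
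with $g=P*u$. Thus the identity in (2.1) holds with
$$h=g+G*(u^p1_{B_1\setminus B_R})-S*(u^p1_{B_R})\in C^1(B_R).$$
Finally, $h\ge\min_{\overline B_{1/4}}g-\|S\|_\infty\int_{B_R}u^p$, which is positive for small $R$. ∎

## 3. Symmetry and the upper bound

**Proposition 2.** *There are $r_0\in(0,R)$ and $C$ such that, for $0<|y|\le|z|\le r_0$,*
$$u(z)\le(1+C|z|)\,u(y),\qquad |z|\,|\nabla u(z)|\le Cu(z),\qquad u(z)\le C|z|^{-\beta}. \tag{3.1}$$

*Proof.* **Step 1: attach a tail.** Define
$$f(y)=\begin{cases}u(y)^p,&0<|y|<R,\\ \varepsilon|y|^{-mp},&|y|\ge R,\end{cases}\qquad U=K*f.$$
Then $u=U+H$ in $B_R\setminus\{0\}$, where $H=h-K*(f1_{\mathbb R^n\setminus B_R})\in C^1(B_R)$. Fix $\varepsilon>0$ so small that $H(0)>0$. Then fix $\delta<R$ so small that
$$H>0\quad\text{and}\quad 4\delta|\nabla H|\le mH\qquad\text{in }B_\delta. \tag{3.2}$$

We have $f\ge c(1+|y|)^{-mp}$, and $f\in L^1(\mathbb R^n)$ because $mp>n$. For $|y|\ge\delta$, splitting the integral defining $U(y)$ at $|z-y|=|y|/2$ gives
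$$U(y)\le C|y|^{-m}+C|y|^{2\sigma-mp}\le C|y|^{-m}.$$
In $B_\delta$, the function $H$ is bounded and $U\ge c$. Hence there is $C_0$ such that
$$f\le C_0U^p\quad\text{in }B_\delta\setminus\{0\},\qquad U^p\le C_0f\quad\text{outside }B_\delta. \tag{3.3}$$
Fix $q$ with $mp<q<N$. Then fix $d\in(0,\delta/2)$ so small that $\big(\frac{\delta}{2d}\big)^{q-mp}\ge C_0^2$.

**Step 2: the exponent improves.** Let $0<\lambda<|x|<d$, so that $\overline B_\lambda(x)\subset B_\delta\setminus\{0\}$. Write the inversion in $\partial B_\lambda(x)$ as
$$y^*=x+\frac{y-x}{\rho_y^2},\qquad \rho_y=\frac{|y-x|}{\lambda}.$$
For an exponent $a$, let $I(\lambda,a)$ be the statement
$$f(y^*)\le\rho_y^{\,a}f(y)\qquad\text{for all }y\ne0\text{ with }\rho_y>1.$$
We claim that
$$I(\lambda,N)\ \Longrightarrow\ I(\lambda,q). \tag{3.4}$$

In the integrals defining $U(y)$ and $U(y^*)$, invert the part over $B_\lambda(x)$. Use $dz^*=\rho_z^{-2n}dz$, $|y^*-z^*|=|y-z|/(\rho_y\rho_z)$ and $\rho_z|y-z^*|=\rho_y|y^*-z|$. Since $N=2n-m$, this gives the usual identity
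$$U(y)-\rho_y^{-m}U(y^*)=\int_{\rho_z>1}\big[K(y-z)-\rho_y^{-m}K(y^*-z)\big]\big[f(z)-\rho_z^{-N}f(z^*)\big]\,dz.$$
For $\rho_y>1$ the first bracket is positive, because
$$\rho_y^2|y^*-z|^2-|y-z|^2=\lambda^2(\rho_y^2-1)(\rho_z^2-1)>0.$$
So $I(\lambda,N)$ implies $U(y^*)\le\rho_y^mU(y)$. There are now two cases.

- Suppose $|y|<\delta$. By (3.2), $|z-x|^{m/2}H(z)$ is nondecreasing as $z$ moves along the segment from $x$ to $y$. Hence $H(y^*)\le\rho_y^mH(y)$. Adding the inequality for $U$ and taking $p$-th powers gives $f(y^*)\le\rho_y^{mp}f(y)\le\rho_y^qf(y)$.
- Suppose $|y|\ge\delta$. Then $\rho_y\ge\delta/(2d)$, so (3.3) gives $f(y^*)\le C_0^2\rho_y^{mp}f(y)\le\rho_y^qf(y)$.

This proves (3.4).

**Step 3: $I(\lambda,N)$ holds for every $\lambda\in(0,|x|)$.** Fix $x$. For unit vectors $\omega$, put $\phi_\omega(t)=t^{N/2}f(x+t\omega)$. Then $I(\lambda,N)$ says
$$\phi_\omega(\lambda^2/t)\le\phi_\omega(t)\qquad\text{whenever }t>\lambda\text{ and }y=x+t\omega\ne0.$$
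Recall that $f$ is positive and $C^1$ in $B_{|x|}(x)$. In particular, the set of $\lambda$ for which $I(\lambda,N)$ holds is closed in $(0,|x|)$.

*This set contains all small $\lambda$.* There is $t_0\in(0,|x|)$ such that every $\phi_\omega$ increases on $(0,t_0]$. This handles $t\le t_0$. For $t>t_0$, the lower bound on $f$ and $mp<N$ give $\rho_y^Nf(y)\ge c\lambda^{-N}$, while $f(y^*)$ stays bounded as $\lambda\to0$.

*If the set contains $\lambda$, it contains every $\mu>\lambda$ close to $\lambda$.* By (3.4),
$$\phi_\omega(\lambda^2/t)\le(\lambda/t)^{N-q}\phi_\omega(t)\qquad(t>\lambda). \tag{3.5}$$
The two sides agree at $t=\lambda$. Comparing their derivatives there gives
$$\phi_\omega'(\lambda)\ge\frac{N-q}{2\lambda}\,\phi_\omega(\lambda)>0. \tag{3.6}$$
By compactness there is $\nu>1$, with $\nu\lambda<|x|$, such that every $\phi_\omega$ increases on $[\lambda/\nu,\nu\lambda]$. This gives $\phi_\omega(\mu^2/t)\le\phi_\omega(t)$ for $\lambda<\mu<t\le\nu\lambda$.

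For $t>\nu\lambda$, use the uniform continuity of $\log f$ on $\overline B_{\nu\lambda}(x)$ and then (3.5):
$$\phi_\omega(\mu^2/t)\le(1+o(1))\,\phi_\omega(\lambda^2/t)\le(1+o(1))\,\nu^{q-N}\phi_\omega(t).$$
Here $o(1)\to0$ as $\mu\downarrow\lambda$, uniformly in $t$ and $\omega$. Since $\nu^{q-N}<1$, the statement $I(\mu,N)$ follows. The set is therefore all of $(0,|x|)$.

**Step 4: the three estimates.** Let $r_0=d/3$ and $0<|y|\le|z|\le r_0$, with $y\ne z$. Put
$$\omega=\frac{y-z}{|y-z|},\qquad s=r_0,\qquad t=s+|y-z|,\qquad x=z-s\omega.$$
Then $|x|<d$, $z=x+s\omega$ and $y=x+t\omega$. Expanding the squares gives
$$(t-s)(|x|^2-st)=t|z|^2-s|y|^2>0.$$
So $\lambda=\sqrt{st}$ is less than $|x|$, and $z=y^*$. By Step 3,
$$u(z)^p\le(t/s)^{N/2}u(y)^p\le(1+2|z|/r_0)^{N/2}u(y)^p.$$
This is the first estimate.

For any unit vector $\omega$, apply (3.6) with $\lambda=|z|/3$ and $x=z-\lambda\omega$. It gives $\omega\cdot\nabla\log f(z)\ge-3N/(2|z|)$, which proves the second estimate.

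The third follows from (2.1) and the first:
$$u(z)\ge\int_{|y|<|z|}K(z-y)u(y)^p\,dy\ge c|z|^{2\sigma}u(z)^p.\qquad∎$$

## 4. Convergence

**Proposition 3.** *The limit $\lim_{x\to0}|x|^\beta u(x)$ exists and equals $0$ or $A$.*

*Proof.* **Step 1: an equation on the line.** Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ near $0$ and $\chi=0$ on $[r_0,\infty)$. Define
$$w(x)=\chi(|x|)\,u(|x|e_1),\qquad v(t)=e^{-\beta t}w(e^{-t}e_1).$$
By (3.1), $u=(1+O(|x|))w$ near $0$, and $v$ is bounded and Lipschitz on $\mathbb R$. Also $v=0$ on $(-\infty,0]$. It suffices to show that $v(t)$ tends to $0$ or $A$ as $t\to+\infty$.

Fix $\theta\in(0,\beta)$ with $\theta\ge\beta-1$. Then $|u-w|\le C|x|^{-\theta}$ near $0$, and $|u^p1_{B_R}-w^p|\le C|x|^{-\theta-2\sigma}$ on $\mathbb R^n\setminus\{0\}$. By (2.1) and (1.2),
$$|w-K*w^p|\le C|x|^{-\theta}\quad\text{near }0. \tag{4.1}$$

For a function $F$ on $\mathbb R$, polar coordinates give
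$$|x|^\beta\int K(x-y)\,|y|^{-\beta p}F(-\log|y|)\,dy=(k*F)(-\log|x|),$$
where
$$k(t)=e^{-\beta t}\int_{\mathbb S^{n-1}}K(e^{-t}e_1-\omega)\,d\omega\ \ge0.$$
Put $\gamma=\beta-m/2\in(0,m/2)$. Take $F(t)=e^{\zeta t}$ and use (1.2) and the evenness of $\Lambda$. This gives
$$\int_{\mathbb R}k(t)e^{-\zeta t}dt=\frac1{\Lambda(\gamma+\zeta)},\qquad -\beta<\operatorname{Re}\zeta<m-\beta.$$
In particular,
$$\int(1+|t|)k\,dt<\infty,\qquad \int k\,dt=A^{1-p},\qquad \hat k(\xi):=\int k(t)e^{-i\xi t}dt=\frac1{\Lambda(\gamma+i\xi)}.$$
With $F=v^p$, the estimate (4.1) becomes
$$|v-k*v^p|(t)\le Ce^{-(\beta-\theta)t}\qquad(t\ge0). \tag{4.2}$$

**Step 2: the sign of $\operatorname{Im}\hat k$.** We claim that
$$\xi\operatorname{Im}\hat k(\xi)>0\qquad\text{for }\xi\ne0. \tag{4.3}$$
Since $k$ is real, we may take $\xi>0$. Euler's product $\frac{\Gamma(a)^2}{\Gamma(a+z)\Gamma(a-z)}=\prod_{j\ge0}\big(1-\frac{z^2}{(a+j)^2}\big)$ gives
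$$\frac{\Lambda(0)}{\Lambda(z)}=\prod_{j\ge0}\frac{1-z^2/(a_j+2\sigma)^2}{1-z^2/a_j^2},\qquad a_j=\frac m2+2j.$$
For $z=\gamma+i\xi$ and $a\ge m/2$, the number $1-z^2/a^2$ has argument $-\alpha(a)$, where
$$\alpha(a)=\arctan\frac{2\gamma\xi}{a^2-\gamma^2+\xi^2}.$$
The function $\alpha$ is positive and strictly decreasing, and $a_j+2\sigma<a_{j+1}$. So the argument of $\hat k(\xi)$ satisfies
$$0<\sum_{j\ge0}\big[\alpha(a_j)-\alpha(a_j+2\sigma)\big]\le\alpha(a_0)<\frac\pi2.$$
This proves (4.3).

**Step 3: Plancherel.** For $T>0$, let $v_T=v$ on $(-\infty,T]$ and $v_T(t)=v(T)(T+1-t)_+$ for $t\ge T$. The functions $F_T=v_T^p$ are supported in $[0,T+1]$, and are bounded and Lipschitz uniformly in $T$. By (4.2),
$$|v_T-k*F_T|(t)\le Ce^{-(\beta-\theta)t}+C\int_{-\infty}^{t-T}k(s)\,ds\qquad(0\le t\le T).$$
Since $\int|s|k(s)\,ds<\infty$, it follows that $\int_0^{T+1}|v_T-k*F_T|\le C$, uniformly in $T$. Moreover, $\int v_TF_T'=\frac p{p+1}\int(v_T^{p+1})'=0$. By Plancherel's theorem,
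$$\frac1{2\pi}\int\xi\operatorname{Im}\hat k(\xi)\,|\hat F_T(\xi)|^2d\xi=\int(k*F_T)F_T'=\int(k*F_T-v_T)F_T'\le C. \tag{4.4}$$

Let $\varphi$ be a Schwartz function with $\hat\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$. By (4.3) and (4.4), $\|\varphi*F_T\|_2$ is bounded in $T$. Fatou's lemma gives $\varphi*v^p\in L^2(\mathbb R)$. This function is also Lipschitz, so it tends to $0$ at $+\infty$.

Now let $t_j\to+\infty$. Along a subsequence, $v(\cdot+t_j)$ converges locally uniformly to a bounded function $v_\infty\ge0$. By dominated convergence,
$$v_\infty=k*v_\infty^p,\qquad \varphi*v_\infty^p=0\quad\text{for all }\varphi\text{ as above}.$$
The second identity says that the Fourier transform of $v_\infty^p$ is supported in $\{0\}$. So $v_\infty^p$ is a bounded polynomial, and $v_\infty$ is a constant $\ell$. The first identity gives $\ell=A^{1-p}\ell^p$, so $\ell\in\{0,A\}$.

Thus the only possible limit points of $v$ at $+\infty$ are $0$ and $A$. Since $v$ is continuous, it converges to one of them. ∎

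## 5. End of the proof

It remains to show that the singularity is removable when $|x|^\beta u\to0$.

Fix $\tau\in(0,2\sigma/p)$, so that $0<\tau<\beta<m$. By (1.2), there is $\varepsilon>0$ such that the positive linear operator $Q\psi=\varepsilon K*(|x|^{-2\sigma}\psi)$ satisfies
$$Q|x|^{-\tau}\le\tfrac12|x|^{-\tau},\qquad Q|x|^{-\beta}\le\tfrac12|x|^{-\beta}.$$
Choose $r<R$ such that $u^{p-1}\le\varepsilon|x|^{-2\sigma}$ in $B_r\setminus\{0\}$, and put $\tilde u=u1_{B_r}$. Both $h$ and $K*(u^p1_{B_R\setminus B_r})$ are bounded in $B_r$. So (2.1) gives
$$\tilde u\le M|x|^{-\tau}+Q\tilde u$$
for some $M$. Iterating $j$ times and using $\tilde u\le C|x|^{-\beta}$, we get
$$\tilde u\le2M|x|^{-\tau}+2^{-j}C|x|^{-\beta}.$$
Let $j\to\infty$. Since $\tau p<2\sigma$, we conclude that $u^p\in L^s(B_R)$ for some $s>n/(2\sigma)$. Then $K\in L^{s'}_{\rm loc}$, so $K*(u^p1_{B_R})$ is continuous. By (2.1), $u$ extends continuously to $0$. The theorem is proved. ∎

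## Appendix. Local solutions of the extension problem

Write $X=(x,t)$, $L=\operatorname{div}(t^{1-2\sigma}\nabla\,\cdot)$ and $\kappa=2^{1-2\sigma}\Gamma(1-\sigma)/\Gamma(\sigma)$. Let $W\ge0$ be a weak solution, with finite weighted energy away from $0$, of
$$LW=0\ \text{ in }\{|X|<1,\ t>0\},\qquad -t^{1-2\sigma}\partial_tW\big|_{t=0}=\kappa u^p\ \text{ on }B_1\setminus\{0\},$$
where $u=W(\cdot,0)$. The factor $\kappa$ is the normalization corresponding to (1.1), as in [YZ3]. By interior regularity [JLX, §2], $W$ is continuous up to $t=0$ and $u$ is $C^1$, both away from the origin.

We show that $u$ satisfies (2.3) unless $W\equiv0$. Everything after (2.3) used only that formula, $u\in L^p_{\rm loc}$ and this regularity. The theorem therefore holds for $u$ as well.

We use smooth test functions $\Psi$ that are even in $t$ and compactly supported in $\{|X|<1\}$. They satisfy $|L\Psi|\le Ct^{1-2\sigma}\|D^2\Psi\|_\infty$. The equation says that
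$$\mathcal T(\Psi):=-\int_{t>0}W\,L\Psi-\kappa\int_{t=0}u^p\Psi$$
vanishes when $0\notin\operatorname{supp}\Psi$. Extend $K$ and $\eta$, taken radial, to radial functions of $X$. Direct computation shows that $LK=0$, and that $-t^{1-2\sigma}\nabla K$ has flux $\kappa$ through every upper half-sphere centred at $0$.

We use a convex cutoff, following Brezis–Lions [BL]. Take a smooth $\Theta$ with $\Theta(0)=1$, $\Theta''>0$ on $[0,1)$ and $\Theta=0$ on $[1,\infty)$. Put $\Theta_r=\Theta\big((r/|X|)^m\big)$. Then $L\Theta_r\ge0$, and $L\Theta_r\ge cr^{-2}t^{1-2\sigma}$ for $2r\le|X|\le4r$. As $r\to0$, $\Theta_r\to1$ smoothly away from $0$. So $\mathcal T(\eta\Theta_r)=0$ reads
$$\kappa\int u^p\eta\,\Theta_r+\int\eta\,W L\Theta_r=-\int WL\eta+o(1).$$
It follows that $u\in L^p_{\rm loc}(B_1)$ and, summing over dyadic annuli, that $\int_{|X|<r}t^{1-2\sigma}W\le Cr^2$. Hence $\mathcal T$ is defined for all test functions, and the same identity gives $b:=\mathcal T(\eta)\ge0$. If $\Psi(0)=0$, then $\mathcal T(\Psi)=\mathcal T(\Psi\,\eta(\cdot/r))=O(r)$. Thus $\mathcal T(\Psi)=b\Psi(0)$ for every $\Psi$.

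Let $\Phi$ be as in Lemma 1 and put $S_j=j\Phi(K/j)$, so that $S_j\uparrow K$. The functions $-LS_j$ are nonnegative and have integral $\kappa$ over $\{t>0\}$, and their supports shrink to $0$. For $0<|x|<1/2$, take $\Psi=(S_j-S_1)(\cdot-(x,0))$ and let $j\to\infty$. We obtain
$$u(x)=(G*u^p)(x)+g(x)+\frac b\kappa\,G(x),\qquad g(x)=-\frac1\kappa\int_{t>0}W(X)\,(LS_1)(X-(x,0))\,dX.$$
The function $g$ is smooth. It is positive because $W>0$ for $t>0$, by the strong maximum principle. Finally, $mp>n$ implies $G\notin L^p_{\rm loc}$, whereas $u\in L^p_{\rm loc}$. So $b=0$, which gives (2.3). ∎

## References

[ACD] W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. González, J. Wei, *On higher dimensional singularities for the fractional Yamabe problem: a non-local Mazzeo–Pacard program*, arXiv:1802.07973.

[BL] H. Brezis, P.-L. Lions, *A note on isolated singularities for linear elliptic equations*, in Mathematical Analysis and Applications, Part A, Academic Press, 1981, 263–266.

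[CGS] L. Caffarelli, B. Gidas, J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989), 271–297.

[CJSX] L. Caffarelli, T. Jin, Y. Sire, J. Xiong, *Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities*, arXiv:1309.2021.

[CLO] W. Chen, C. Li, B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006), 330–343.

[CV] H. Chen, L. Véron, *Singularities of fractional Emden's equations via Caffarelli–Silvestre extension*, arXiv:2206.04353.

[CZ] H. Chen, F. Zhou, *Isolated singularities for fractional Lane–Emden equations in the Serrin's supercritical case*, arXiv:2204.06143.

[GS] B. Gidas, J. Spruck, *Global and local behavior of positive solutions of nonlinear elliptic equations*, Comm. Pure Appl. Math. 34 (1981), 525–598.

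[JLX] T. Jin, Y. Y. Li, J. Xiong, *On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions*, J. Eur. Math. Soc. 16 (2014), 1111–1171.

[JX] T. Jin, J. Xiong, *Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities*, arXiv:1901.01678.

[La] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[LB] Yimei Li, J. Bao, *Local behavior of solutions to fractional Hardy–Hénon equations with isolated singularity*, Ann. Mat. Pura Appl. 198 (2019), 41–59.

[Li] Y. Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004), 153–180.

[LiY] Yimei Li, *The local behavior of positive solutions for higher order equation with isolated singularity*, arXiv:2106.01547.

[LZ] Y. Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995), 383–417.

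[NS] J. A. Nohel, D. F. Shea, *Frequency domain methods for Volterra equations*, Adv. Math. 22 (1976), 278–304.

[S] L. Silvestre, *Regularity of the obstacle problem for a fractional power of the Laplace operator*, Comm. Pure Appl. Math. 60 (2007), 67–112.

[YZ1] H. Yang, W. Zou, *Exact asymptotic behavior of singular positive solutions of fractional semi-linear elliptic equations*, Proc. Amer. Math. Soc. 147 (2019), 2999–3009.

[YZ2] H. Yang, W. Zou, *On isolated singularities of fractional semi-linear elliptic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021), 403–420.

[YZ3] H. Yang, W. Zou, *Sharp blow up estimates and precise asymptotic behavior of singular positive solutions to fractional Hardy–Hénon equations*, arXiv:1904.00385.
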